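\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{{\mathbb A}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\fD}{{\mathfrak D}}
\newcommand{\Sm}{{\rm Sm}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
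\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\title{Stable connectivity for rigid analytic motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a presentation lemma for smooth rigid analytic spaces and deduce the rigid analytic form of Morel's stable connectivity theorem. It holds for Nisnevich sheaves of spectra in residue characteristic zero, and for \'etale sheaves with rational coefficients over every non-archimedean field.
\end{abstract}

\maketitle

\section{Introduction}

Morel's stable connectivity theorem \cite[Theorem 6.1.8]{Mor} says that, over a field, the $\A^1$-localization of a connective sheaf of spectra is connective. It underlies the homotopy $t$-structure, and its geometric input is Gabber's presentation lemma \cite{Gab,CHK}. Over a general base the theorem is false \cite{Ayo06}, though it survives with a shift by the dimension of the base \cite{SS,Dru}.

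Ayoub \cite{Ayo15} built a motivic homotopy theory of rigid analytic spaces, in which the closed unit disc $\B^1$ replaces $\A^1$ (see also \cite{AGV}). To our knowledge, the question whether Morel's theorem holds there has remained open. The algebraic proof does not carry over. A point of a rigid space carries a valuation of possibly higher rank, and the formal models that describe its neighbourhoods are singular, so Gabber's lemma does not apply to them. In this paper we prove a replacement for Gabber's lemma and use it to answer the question.

Let $K$ be a field which is complete for a non-trivial non-archimedean absolute value, with residue field $k$. We regard rigid spaces as adic spaces over $\Spa(K,K^\circ)$, and write $\Sm_K$ for the category of smooth ones. Every point $x$ has a unique generization of rank one, denoted $x^\circ$.

\begin{theorem}\label{main}
Let $X\in \Sm_K$, let $x\in X$, and let $W\subset X$ be an open subset containing $x^\circ$. Then there exist a morphism $\varphi:U\to X$ in $\Sm_K$, an open subset $\partial U\subset U$ and a point $u\in U$ such that
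\begin{enumerate}
\item $\varphi(u)=x$, $u^\circ\in\partial U$ and $\varphi(\partial U)\subset W$;
\item $\varphi$ is \'etale at $u$;
\item $E(U)\to E(\partial U)$ is an equivalence for every $\B^1$-invariant \'etale sheaf of spectra $E$ on $\Sm_K$.
\end{enumerate}
If $\ch k=0$, we can arrange that $\varphi$ is an open immersion near $u$, and that {\rm(3)} holds for every $\B^1$-invariant Nisnevich sheaf of spectra.
\end{theorem}

Write $E_x$ for the colimit of the values of $E$ on the open neighbourhoods of $x$. We call $E$ \emph{overconvergent} if $E_x\to E_{x^\circ}$ is an equivalence for all $X$ and $x$. We consider the following two categories of hypersheaves on $\Sm_K$.
\begin{enumerate}
\item[(A)] Nisnevich hypersheaves of spectra, where $\ch k=0$.
\item[(B)] \'Etale hypersheaves of complexes of $\Q$-vector spaces, where $K$ is arbitrary.
\end{enumerate}
An object is \emph{connective} if its homotopy sheaves vanish in negative degrees. Let $L^{\B^1}$ be the localization onto the $\B^1$-invariant objects.

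\begin{theorem}\label{connectivity}
In each of the cases {\rm(A)} and {\rm(B)} the following hold.
\begin{enumerate}
\item Every $\B^1$-invariant object is overconvergent.
\item The truncations of a $\B^1$-invariant object are $\B^1$-invariant. Its homotopy sheaves $F$ satisfy $H^q(X,F)\cong H^q(X\times\B^1,F)$ for all $q$ and all $X\in\Sm_K$.
\item If $E$ is connective, then so is $L^{\B^1}E$.
\end{enumerate}
\end{theorem}

Thus there is no shift, and the standard $t$-structure restricts to a homotopy $t$-structure on effective rigid analytic motives. The valuation of $K$ need not be discrete, and no transfers are used.

The closest earlier results assume overconvergence or build it into the topology. Ayoub \cite[\S2.2]{Ayo15} proves an analogue of Voevodsky's strict homotopy invariance theorem for overconvergent presheaves with transfers. Scholze \cite{Sch} proves the analogue of (2) for finitary arc-sheaves, which see only points of rank one. Ayoub's theorem that rational motives with transfers are generated by analytifications of smooth projective varieties \cite[Th\'eor\`eme 2.5.35]{Ayo15} is close in spirit to (1) in case (B). The comparison of an annulus with its boundary, which we extend in Proposition \ref{monomial}, is also due to him \cite[\S1.3]{Ayo15}.

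The proof of Theorem \ref{main} has two parts. In Section 2 we split off, as constant discs and annuli, the directions of $X$ that do not contribute to the transcendence degree of the residue field at $x^\circ$. In Section 3 we uniformize the residual valuation and treat the remaining directions. Section 4 deduces Theorem \ref{connectivity}. We do not settle the case of the Nisnevich topology when $\ch k>0$. In that case wild ramification and the use of alterations force us to pass to \'etale neighbourhoods.

\smallskip
\noindent{\bf Conventions.} Fix $\varpi\in K$ with $0<|\varpi|<1$. The Nisnevich topology is generated by open covers and by generic fibres of Nisnevich covers of formal models. The completed residue field at $x$ is $\sH(x)=\sH(x^\circ)$. It has the real absolute value of $x^\circ$, whose residue field we denote by $\ell(x)$. The point $x$ corresponds to a valuation ring $V(x)$ of $\ell(x)$ containing $k$, and its generizations form a finite chain. Value groups, residue fields and immediate extensions always refer to the real absolute value. A strict inequality between functions at $x^\circ$ also holds at $x$.

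We call a morphism \emph{good} at a point if it is an open immersion near that point when $\ch k=0$, and if it is \'etale at that point when $\ch k>0$. We use the following standard facts.
\begin{enumerate}
\item[(R1)] If $Y\to X$ is \'etale at $y\mapsto x$ and $\sH(x)=\sH(y)$, then it is an open immersion near $y$. Every finite separable extension of $\sH(x)$ is the fibre of a finite \'etale cover of a neighbourhood of $x$. Thus \'etale germs over $(X,x)$ correspond to finite separable extensions of $\sH(x)$ together with an extension of the valuation of $x$ (see \cite[\S\S2.2--2.3]{Hub} and \cite{dJvdP}).
\item[(R2)] A henselian valued field of residue characteristic zero has no proper immediate algebraic extension (Ostrowski).
\item[(R3)] Let $y_1,\dots,y_n$ be absolute or relative \'etale coordinates at $x$, and let $f_1,\dots,f_r$ be functions, with $r\le n$. Then $f_1+cy_1,\dots,f_r+cy_r,y_{r+1},\dots,y_n$ are \'etale coordinates at $x$ for all but finitely many $c\in K$. Indeed, their Jacobian is a monic polynomial in $c$.
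\end{enumerate}

\section{Product neighbourhoods}

By an \emph{annulus} we mean a non-empty subset $\{|a|\le|\tau|^m\le|b|\}$ of the analytic affine line, where $a,b\in K^\times$ and $m\ge1$. The aim of this section is the following inductive step. What matters in it is that $\Omega$ is defined over $K$.

\begin{theorem}\label{product}
Let $X\to S$ be a smooth morphism of relative dimension one in $\Sm_K$. Let $x\in X$ lie over $s\in S$, and assume that $\ell(x)/\ell(s)$ is algebraic. Let $W\subset X$ be an open subset containing $x^\circ$. Then there exist an \'etale $S$-space $S'$, a space $\Omega$ which is $\B^1$ or an annulus, a morphism $\psi:S'\times\Omega\to X$, and a point $x'\in S'\times\Omega$ over $s'\in S'$, such that
\begin{enumerate}
\item $\psi(x')=x$ and $\psi$ is good at $x'$;
\item $\psi(W'\times\Omega)\subset W$ for some open subset $W'\subset S'$ containing $s'^\circ$.
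\end{enumerate}
\end{theorem}

Put $L_0=\sH(s)$. We define fields $L_0\subset L_1\subset L$ as follows.
\begin{itemize}
\item If $\ch k=0$, then $L=\sH(x)$, and $L_1$ is the algebraic closure of $L_0$ in $L$.
\item If $\ch k>0$, then $L_1$ is a separable closure of $L_0$, and $L$ is the completion of a compositum $\sH(x)L_1$. We fix an extension of the valuation of $x$ to $L$.
\end{itemize}
By (R1), a finite subextension of $L_1/L_0$ defines an \'etale germ $(S',s')$ and a point of $X\times_SS'$ at which the projection to $X$ is good. Replacing $X\to S$ by $X\times_SS'\to S'$ changes neither $L_1$ nor $L$, and it is harmless for Theorem \ref{product}. We call this \emph{enlarging} $S$.

\begin{lemma}\label{generator}
After enlarging $S$, there is a relative \'etale coordinate $\tau$ at $x$ such that $L_1(\tau)$ is dense in $L$ and one of the following holds.
\begin{enumerate}
\item[(I)] The extension $L/L_1$ is immediate.
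\item[(II)] No positive power of $|\tau|$ lies in $|L_1^\times|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\ch k=0$. By Hensel's lemma, $L_1$ and $L$ have the same residue field. The group $\Gamma=|L^\times|/|L_1^\times|$ is torsion-free. To see this, suppose $|\theta|^m=|a|$ with $a\in L_1^\times$. After multiplying $a$ by a unit, $\theta^m/a$ has residue $1$, so it is an $m$-th power in $L$. Then $a$ has an $m$-th root in $L$. This root lies in $L_1$ and has absolute value $|\theta|$.

For every relative \'etale coordinate $\tau$, the field $L$ is finite over the closure of $L_1(\tau)$. If $\Gamma$ is trivial, take any such $\tau$. Otherwise (R3) gives one whose absolute value is non-trivial in $\Gamma$. So $\Gamma$ is finitely generated of rank one, hence infinite cyclic. Using (R3) again, choose $\tau$ such that $|\tau|$ generates $\Gamma$. In both cases $L$ is finite and immediate over the closure of $L_1(\tau)$, and (R2) applies.

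Suppose that $\ch k>0$. The completion $C$ of $L_1$ is algebraically closed. The field $L$ is the completed residue field of a point of a smooth $C$-analytic curve. This point is not of type 2, because $\ell(x)/\ell(s)$ is algebraic. If $L=C$, any relative \'etale coordinate will do. Otherwise the point has type 3 or 4. By semistable reduction it has a neighbourhood isomorphic to an annulus or a disc (see also \cite[\S6]{Tem}). Hence $C(\tau_1)$ is dense in $L$ for some $\tau_1$, and either $|\tau_1|\notin|C^\times|$ or $L/C$ is immediate.

Put $r=\inf_{a\in C}|\tau_1-a|>0$. After enlarging $S$, (R3) gives a relative \'etale coordinate $\tau$ with $|\tau-\tau_1|\le r/2$. In particular $|\tau|=|\tau_1|$. Factoring into linear terms shows that
\[
|h(\tau)-h(\tau_1)|\le\tfrac12|h(\tau_1)|\qquad\text{for all }h\in C(T).
\]
By successive approximation $C(\tau)$ is dense in $L$, and so is $L_1(\tau)$.
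\end{proof}

\begin{lemma}\label{disc}
In case {\rm(I)}, suppose that $\tau$ is not in the closure of $L_1$. Let $f\in L_1[T]$ be non-zero. Then there are $a,b\in L_1$ such that $|\tau-a|<|b|$ and $f$ has no root, in an algebraic closure of $L_1$, in the disc $|T-a|\le|b|$.
\end{lemma}

\begin{proof}
The infimum $r=\inf_{a\in L_1}|\tau-a|$ is positive. It is not attained, since $L/L_1$ is immediate. Choose $a_i\in L_1$ such that $|\tau-a_i|$ decreases strictly to $r$, and put $b_i=a_{i+1}-a_i$. Then $|\tau-a_{i+1}|<|b_i|$. The discs $|T-a_{i+1}|\le|b_i|$ are nested, and no element of $L_1$ lies in all of them.

If the lemma fails, some root of $f$ lies in all these discs. When $\ch k>0$ this is impossible, because $L_1$ is dense in its algebraic closure and $r>0$. When $\ch k=0$, it implies that $|f(a_i)|$ is eventually strictly decreasing. So $(a_i)$ is a pseudo-Cauchy sequence of algebraic type with no limit in $L_1$. Such a sequence produces a proper immediate algebraic extension of $L_1$ \cite[Theorem 3]{Kap}, contrary to (R2).
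\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
\noindent\underline{Step 1}: Choose $\tau$ as in Lemma \ref{generator}, and let $M$ be the closure of $L_0(\tau)$ in $L$. The extension $\sH(x)/M$ is finite and separable, and $\sH(x)$ lies in the completion of the henselian field $ML_1$. By Krasner's lemma it lies in $ML_1$. After enlarging $S$ we therefore have $\sH(x)=M$. By (R1) we may assume that $S$ is affinoid and that $X$ is open in $S\times\A^1$, with coordinate $\tau$.

Choose polynomials $f_i,g_j\in\sO(S)[\tau]$ such that
\begin{equation}\label{rational}
x\in\{|f_i|\le|f_0|\ne0\text{ for all }i\}\subset X,\qquad
x^\circ\in\{|g_j|\le|g_0|\ne0\text{ for all }j\}\subset W.
\end{equation}
Let $\sF$ be the finite set of these polynomials. We may enlarge and shrink $S$, and make an affine change of the coordinate $\tau$. We claim that we can then find $\Omega$ such that $x\in S\times\Omega$ and the following hold for $f,g\in\sF$.
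\begin{enumerate}
\item[(a)] If $f(x)\ne0$, then $|f|=|c_f\tau^{e(f)}|$ on $S\times\Omega$, for some $c_f\in\sO(S)^\times$ and $e(f)\ge0$. Here $e(f)=0$ if $\Omega=\B^1$.
\item[(b)] If $|f(x^\circ)|<|g(x^\circ)|$, then $|f|\le|g|$ on $S\times\Omega$.
\item[(c)] If $|f(x^\circ)|=|g(x^\circ)|\ne0$, then $e(f)=e(g)$.
\end{enumerate}

\noindent\underline{Step 2}: We prove the claim in case (II). Non-zero monomials of different degrees have different absolute values at $x^\circ$. So each $f\in\sF$ either has all its coefficients vanishing at $s$, or has a unique dominant term $c_f\tau^{e(f)}$ at $x^\circ$. This gives (c). Conditions (a) and (b) follow from finitely many inequalities between monomials, all strict at $x^\circ$. They persist on $S\times\Omega$ if $\Omega$ is a thin annulus with $|\tau(x^\circ)|$ strictly between its radii, and $S$ is a small neighbourhood of $s$.

\noindent\underline{Step 3}: We prove the claim in case (I). We choose $a,b\in L_1$ with $|\tau-a|<|b|$, such that no $f\in\sF$ with $f(x)\ne0$ has a root in the disc $|T-a|\le|b|$.

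If $\tau$ is not in the closure of $L_1$, this is Lemma \ref{disc}. In this situation $\tau$ is transcendental over $L_1$, so the other members of $\sF$ have all their coefficients vanishing at $s$. If $\tau$ is in the closure of $L_1$, take $b$ small and then $a$ close to $\tau$. For $f(x)=0$, the coefficients of $f(a+bT)$ then tend to zero with $b$.

After enlarging and shrinking $S$ and perturbing $a$ and $b$, we may assume $a\in\sO(S)$ and $b\in\sO(S)^\times$. Replace $\tau$ by $(\tau-a)/b$, and take $\Omega=\B^1$. If $f(x)\ne0$, the constant coefficient $c_f$ of $f$ now strictly dominates its other coefficients at $s^\circ$. If $f(x)=0$, we may assume that its coefficients are smaller at $s^\circ$ than all these $c_f$. These strict inequalities persist near $s$, and the claim follows with $e(f)=0$.

\noindent\underline{Step 4}: By (a)--(c), each inequality in \eqref{rational} either holds on all of $S\times\Omega$, or is equivalent there to an inequality $|c_f|\le|c_g|$ on $S$. Those coming from the first set hold at $s$. After shrinking $S$ we get $S\times\Omega\subset X$. Those coming from the second set hold at $s^\circ$, and they define the required open subset $W'$.
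\end{proof}

\section{The presentation lemma}

We first describe the pairs $(U,\partial U)$ that occur when no direction can be split off. Let $\fS$ be an affine formal scheme which is \'etale over the formal affine space $\widehat\A^n_{K^\circ}$, with coordinates $t_1,\dots,t_n$. Fix $N\ge1$ and $m\ge0$. For $1\le l\le m$, fix $c_l\in K^\times$, $u_l\in\sO(\fS)^\times$, a multi-index $b_l\in\mathbb N^n$, and an integer $n_l\ge1$ invertible in $k$. Define $U\subset\fS_\eta\times(\G_m^{\rm an})^m$ by
\begin{equation}\label{pair}
|t_j|^N\ge|\varpi|\quad(1\le j\le n),\qquad \theta_l^{\,n_l}=c_lu_lt^{b_l}\quad(1\le l\le m).
\end{equation}
It is finite \'etale over an open subset of $\fS_\eta$. Let $\partial U\subset U$ be the open subset where $|t_j|=1$ for all $j$. We call $(U,\partial U)$ a \emph{monomial pair}.

\begin{proposition}\label{monomial}
Let $(U,\partial U)$ be a monomial pair, and let $E$ be a $\B^1$-invariant Nisnevich sheaf of spectra. Then $E(U)\to E(\partial U)$ is an equivalence.
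\end{proposition}

\begin{proof}
Imposing $|t_j|=1$ amounts to replacing $\fS$ by $\fS[1/t_j]$. So it suffices to treat one coordinate, say $t=t_n$, and to show that
\[
\Phi=\fib\big(E(U)\to E(U\cap\{|t|=1\})\big)
\]
vanishes. Choose a formal model of $U$ mapping to $\fS$. By Nisnevich excision on this model, $\Phi$ is unchanged by base change along an \'etale map $\fS'\to\fS$ which is an isomorphism over $\fD=\{t=0\}$.

Put $\fS_1=\fD\times\widehat\A^1$, which is also \'etale over $\widehat\A^n$. Let $u_l'$ be the pullback of $u_l|_{\fD}$ to $\fS_1$. On $\fS\times_{\widehat\A^n}\fS_1$, adjoin roots $v_l$ of $v_l^{n_l}=u_l/u_l'$. This gives an \'etale cover. The diagonal copy of $\fD$ with $v_l=1$ is open and closed in the locus $t=0$ of this cover. Remove the rest of that locus. The result is \'etale over both $\fS$ and $\fS_1$, and is an isomorphism over $\fD$ in each. Over it, multiplication of $\theta_l$ by $v_l$ identifies the spaces \eqref{pair} defined by the $u_l'$ and by the $u_l$. Hence we may assume that $\fS=\fD\times\widehat\A^1$ and that the $u_l$ come from $\fD$.

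Let $Q\subset\fD_\eta$ be defined by $|t_j|^N\ge|\varpi|$ for $j<n$. The equations in \eqref{pair} now read $\theta_l^{n_l}t^{-\beta_l}=h_l$, with $h_l\in\sO(Q)^\times$. Their exponent vectors span a sublattice of rank $m$ in $\Z^{m+1}$. The torsion of the quotient has order dividing $\prod n_l$, and the class of $t$ in the quotient is not torsion. By the theory of elementary divisors, a monomial change of the variables $t,\theta_1,\dots,\theta_m$ identifies the solution space with $Q'\times\G_m^{\rm an}$. Here $Q'\to Q$ is finite \'etale, and
\[
t=cz^{-w},\qquad c\in\sO(Q')^\times,\quad w>0,
\]
where $z$ is the coordinate of $\G_m^{\rm an}$. In $Q'\times\A^1$ consider the open subsets
\[
D_1=\{|\varpi z^{wN}|\le|c^N|\},\qquad D_2=\{|z^w|\le|c|\}.
\]
Then $D_1=U\cup D_2$ and $U\cap D_2=U\cap\{|t|=1\}$. Multiplication of $z$ by elements of $\B^1$ contracts both $D_1$ and $D_2$ onto the zero section. So $E(D_1)\to E(D_2)$ is an equivalence, and $\Phi=0$ by Mayer--Vietoris.
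\end{proof}

Let $\ell/k$ be a finitely generated separable extension of transcendence degree $n$, and let $V\supset k$ be a valuation ring of $\ell$. A \emph{chart} is an integral affine $k$-scheme $S$ with function field $\ell$ and with $\sO(S)\subset V$, together with an \'etale map $(t_1,\dots,t_n):S\to\A^n_k$. An element of $\ell$ is \emph{monomial} on $S$ if it has the form $ut^b$ with $u\in\sO(S)^\times$ and $b\in\mathbb N^n$.

A chart lifts uniquely to a formal scheme $\fS$ \'etale over $\widehat\A^n_{K^\circ}$. The supremum norm of $\fS_\eta$ is multiplicative, takes its values in $|K|$, and has unit ball $\sO(\fS)$. It defines the \emph{Gauss point} of $\fS_\eta$. Composing it with $V$ gives a point $s\in\fS_\eta$, which we call the \emph{marked point}. Thus $s^\circ$ is the Gauss point, $\ell(s)=\ell$ and $V(s)=V$.

\begin{lemma}\label{chart}
Let $\Sigma$ be a finite set of non-zero elements of $V$. If $\ch k=0$, there is a chart on which all elements of $\Sigma$ are monomial. If $\ch k>0$, this holds after replacing $k$ by a finite extension $k'$, $\ell$ by a finite separable extension of a compositum $\ell k'$, and $V$ by a valuation ring lying over it.
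\end{lemma}

\begin{proof}
Take a projective model of $\ell$ on which the elements of $\Sigma$ are regular at the centre of $V$. If $\ch k=0$, Hironaka's theorem \cite{Hir} gives a smooth projective modification on which their divisors are supported in a strict normal crossings divisor. Near the centre of $V$, local equations for the components of this divisor extend to \'etale coordinates. If $\ch k>0$, de Jong's theorem \cite[Theorem 4.1]{dJ} gives a generically \'etale alteration with the same properties over $\bar k$. It descends to a finite extension of $k$.
\end{proof}

Every finite extension of $k$ is the residue field of a finite separable extension of $K$. So when $\ch k>0$, the extensions in Lemma \ref{chart} can be realized by passing to \'etale neighbourhoods.

\begin{lemma}\label{germ}
Suppose that $X$ has pure dimension $n$ and that $\trdeg(\ell(x)/k)=n$. If $\ch k>0$, allow $K$ to be replaced by a finite separable extension, and $(X,x)$ by an \'etale neighbourhood. Then there is a chart $S_0$ of $(\ell(x),V(x))$, with marked point $s_0$, and an isomorphism of germs $(X,x)\cong(Y,y)$, where
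\[
Y=\{\theta_l^{\,n_l}=c_lg_l,\ 1\le l\le m\}\subset\fS_{0,\eta}\times(\G_m^{\rm an})^m.
\]
Here $c_l\in K^\times$, the $g_l\in\sO(\fS_0)$ have non-zero reductions, and the $n_l$ are invertible in $k$. Moreover, $y$ is the only point of $Y$ over $s_0$, and $y^\circ$ is the only point over $s_0^\circ$.
\end{lemma}

\begin{proof}
By (R3) there are \'etale coordinates at $x$ whose residues form a transcendence basis of $\ell(x)/k$. They send $x^\circ$ to the Gauss point of $\B^n$. So $\ell(x)/k$ is finitely generated, and $|\sH(x)^\times|/|K^\times|$ is finite.

Any chart $S_0$ gives an \'etale map of germs $(X,x)\to(\fS_{0,\eta},s_0)$ with $\ell(s_0)=\ell(x)$. To construct it, use (R3) to lift the coordinates of $S_0$ to \'etale coordinates at $x$. Since $\fS_0$ is \'etale over $\widehat\A^n$, the inclusion $\sO(S_0)\subset V(x)$ lifts compatibly to a map $\sO(\fS_0)\to\sH(x)^+$. Now apply (R1).

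Suppose that $\ch k=0$. Write $|\sH(x)^\times|/|K^\times|=\bigoplus_l\Z/n_l$, with generators $|\theta_l|$. Choose $c_l\in K^\times$ with $|\theta_l|^{n_l}=|c_l|$. After inverting $\theta_l$ and $c_l$ if necessary, the residue of $\theta_l^{n_l}/c_l$ lies in $V(x)$. Take a chart $S_0$ on which these residues are regular, and lift them to $g_l\in\sO(\fS_0)$. Then $\theta_l^{n_l}/(c_lg_l)$ has residue $1$, so we may adjust $\theta_l$ to get $\theta_l^{n_l}=c_lg_l$. Comparing value groups shows that $\sH(s_0)(\theta_1,\dots,\theta_m)$ has degree $\prod n_l$ over $\sH(s_0)$. By (R2) it equals $\sH(x)$. The isomorphism of germs follows from (R1). The valuations of $s_0$ and $s_0^\circ$ extend uniquely, because the residue field does not change.

Suppose that $\ch k>0$. We may take $X$ affinoid, with the above coordinates power-bounded. By the reduced fibre theorem \cite{BLR}, after a finite separable extension of $K$, the power-bounded functions define a formal model with geometrically reduced special fibre. The centre of $x^\circ$ is a generic point of this fibre, so the model is smooth there. Thus $x^\circ$ is the Gauss point of an open subset with a smooth formal model. This property is preserved by finite separable extensions of $K$ and by finite unramified extensions of $\sH(x)$. By Lemma \ref{chart} we may therefore assume that a chart $S_0$ exists. Near $x^\circ$, the map $X\to\fS_{0,\eta}$ comes from a map of smooth formal schemes which is birational on special fibres. So $\sH(x)=\sH(s_0)$, and the lemma holds with $m=0$.
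\end{proof}

\begin{proposition}\label{divisorial}
Suppose that $X$ has pure dimension $n=\trdeg(\ell(x)/k)$. Then Theorem \ref{main} holds with a monomial pair $(U,\partial U)$. This pair is defined over $K$ if $\ch k=0$, and over a finite separable extension of $K$ in general.
\end{proposition}

\begin{proof}
By Lemma \ref{germ} we may assume that $X$ is open in $Y$ and $x=y$. The space $Y$ is finite over the locus $\prod g_l\ne0$ in $\fS_{0,\eta}$. Hence $X$ contains the preimage of a rational neighbourhood
\[
\{|f_i|\le|f_0|\ne0\text{ for all }i\}
\]
of $s_0$. Scale the $f_i$ so that $|f_0(s_0^\circ)|=1$. Then $f_i\in\sO(\fS_0)$, the reduction $\bar f_0$ is non-zero, and $\bar f_i/\bar f_0\in V(x)$. In the same way, $W$ contains the preimage of a rational neighbourhood of $s_0^\circ$. After scaling its denominator $h$, we see that $W$ contains the preimage of $\{|h|=1\}$, where $h\in\sO(\fS_0)$ and $\bar h\ne0$.

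By Lemma \ref{chart}, with the permitted extensions if $\ch k>0$, there is a chart $S$ such that
\begin{itemize}
\item $\sO(S)$ contains $\sO(S_0)$ and the $\bar f_i/\bar f_0$;
\item $\bar f_0$, $\bar h$ and the $\bar g_l$ are monomial on $S$.
\end{itemize}
Since $\fS_0$ is smooth, the map $S\to S_0$ lifts to $\fS\to\fS_0$. On special fibres it is birational if $\ch k=0$. In general it is generically \'etale after the extension of constants. So $\fS_\eta\to\fS_{0,\eta}$ is good at the marked point $s$, which it sends to $s_0$.

There is a $\lambda\in K$ with $|\lambda|<1$ such that, in $\sO(\fS)$,
\[
f_0\equiv u_0t^{b_0},\qquad f_i\equiv f_0h_i,\qquad g_l\equiv u_lt^{b_l}\pmod\lambda
\]
for suitable units $u_0,\dots,u_m$ and functions $h_i$. Let $R\subset\fS_\eta$ be defined by $|t_j|^N\ge|\varpi|$ for all $j$. It contains $s$, since $|t_j(s^\circ)|=1$. Take $N$ so large that all the $\lambda/t^{b_l}$, $0\le l\le m$, are topologically nilpotent on $R$. Then on $R$ we have
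\[
|f_i|\le|f_0|\ne0,\qquad g_l=u_lt^{b_l}(1+\varepsilon_l),
\]
with $\varepsilon_l$ topologically nilpotent. The first inequalities show that $U=Y\times_{\fS_{0,\eta}}R$ maps to $X$. Since $1+\varepsilon_l$ has an $n_l$-th root, $U$ has the form \eqref{pair}. On $\partial U$ we have $|h|=1$, so $\partial U$ maps to $W$.

Let $u\in U$ be a point over $y$ and $s$. Then $U\to X$ is good at $u$, and $u^\circ\in\partial U$. Condition (3) is Proposition \ref{monomial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $X$ has pure dimension $n$, and we use induction on $n$. We always have $\trdeg(\ell(x)/k)\le n$. If equality holds, in particular if $n=0$, Proposition \ref{divisorial} applies.

Otherwise choose $n-1$ functions whose residues include a transcendence basis of $\ell(x)/k$. By (R3), after shrinking $X$, we may assume that they define a smooth map $X\to\A^{n-1}$. Theorem \ref{product} provides $\psi:S'\times\Omega\to X$, points $x'$ and $s'$, and an open subset $W'$. The induction hypothesis for $(S',s',W')$ provides $\varphi_1:U_1\to S'$, $\partial U_1$ and $u_1$. Put
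\[
U=U_1\times\Omega,\qquad\partial U=\partial U_1\times\Omega,\qquad\varphi=\psi\circ(\varphi_1\times{\rm id}),
\]
and let $u$ be a point over $u_1$ and $x'$. Then $\varphi$ is good at $u$, and (1) holds. Condition (3) follows by applying the induction hypothesis to the $\B^1$-invariant sheaf $E(-\times\Omega)$.
\end{proof}

\section{Stable connectivity}

We begin with part (1) of Theorem \ref{connectivity}. For a geometric point $\bar x$, write $E_{\bar x}$ for the \'etale stalk.

\begin{proposition}\label{overconvergent}
Let $E$ be a $\B^1$-invariant presheaf of spectra on $\Sm_K$.
\begin{enumerate}
\item If $\ch k=0$ and $E$ is a Nisnevich sheaf, then $E$ is overconvergent.
\item If $E$ is an \'etale sheaf, then $E_{\bar x}\to E_{\bar x^\circ}$ is an equivalence for every geometric point $\bar x$.
\item If $E$ is a $\Q$-linear \'etale sheaf, then $E$ is overconvergent.
\end{enumerate}
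\end{proposition}

\begin{proof}
Write $E(X,W)=\fib(E(X)\to E(W))$. The fibre of $E_x\to E_{x^\circ}$ is the filtered colimit of the $E(X',W)$ over pairs of open subsets with $x\in X'$ and $x^\circ\in W\subset X'$. Apply Theorem \ref{main} to such a pair. In case (1), a small neighbourhood $U'$ of $u$ is identified with a neighbourhood of $x$. The transition map
\[
E(X',W)\longrightarrow E(U',U'\cap\partial U)
\]
factors through $E(U,\partial U)=0$. Hence the colimit vanishes.

The same argument, with $X'$ running through the \'etale neighbourhoods of $\bar x$, proves (2). Here (R1) shows that the spaces $W$ are cofinal among the \'etale neighbourhoods of $\bar x^\circ$.

For (3), let $x\ne x^\circ$ and let $x^-$ be its immediate generization. It is enough to show that $\Psi_x=\fib(E_x\to E_{x^-})$ vanishes. Let $f:X'\to X$ be a finite Galois \'etale cover of a neighbourhood of $x$. As $E$ is $\Q$-linear, $E|_X$ is a direct summand of $f_*(E|_{X'})$. By excision on the finite space of points lying over generizations of $x$, we have
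\[
\fib\big((f_*E)_x\to(f_*E)_{x^-}\big)=\bigoplus_{f(x')=x}\Psi_{x'}.
\]
The Galois group permutes the summands transitively. So each map $\Psi_x\to\Psi_{x'}$ is injective on homotopy groups. Passing to the colimit, $\pi_*\Psi_x$ injects into the homotopy groups of $\fib(E_{\bar x}\to E_{\bar x^-})$. These vanish by (2), applied to $\bar x$ and to $\bar x^-$.
\end{proof}

The rest of the argument takes place on the underlying topological spaces. By an \emph{analytic sheaf} we mean a sheaf of spectra on $\Sm_K$ for open covers. From now on, $\tau_{\le n}$ and homotopy sheaves refer to this topology. On a spectral space of Krull dimension $d$, cohomology vanishes above degree $d$, and sheaves of spectra are the limits of their Postnikov towers (\cite{Sche} and \cite[\S3]{CM}). In particular, equivalences can be tested on stalks.

\begin{lemma}\label{pushforward}
Let $f:Y\to X$ be a quasi-compact and quasi-separated morphism in $\Sm_K$, and let $E$ be an overconvergent sheaf of spectra on $Y$. Then $f_*E$ is overconvergent. Its stalk at a point $x$ of rank one is $\Gamma(f^{-1}(x),E)$.
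\end{lemma}

\begin{proof}
For any $x$, let $Y_{(x)}$ be the preimage of the set of generizations of $x$. It is a cofiltered intersection of quasi-compact open subsets of $Y$, so $(f_*E)_x=\Gamma(Y_{(x)},E)$. This gives the second assertion.

Let $j:Y_{(x^\circ)}\to Y_{(x)}$ be the inclusion, which is a quasi-compact open immersion. For $y\in Y_{(x)}$, the generizations of $y$ lying in $Y_{(x^\circ)}$ form a finite chain containing $y^\circ$. If $y'$ is the most special point of this chain, then $(j_*j^*E)_y=E_{y'}$. The map $E_y\to E_{y'}$ is an equivalence, since both map by equivalences to $E_{y^\circ}$. Hence $E\simeq j_*j^*E$ on $Y_{(x)}$, and we conclude by taking global sections.
\end{proof}

\begin{lemma}\label{truncation}
Let $E$ be an overconvergent $\B^1$-invariant analytic sheaf, with homotopy sheaves $F_n$. Then each $\tau_{\le n}E$ is overconvergent and $\B^1$-invariant. Moreover, $H^1(\B^1_{\sH(x)},F_n)=0$ for every point $x$ of rank one.
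\end{lemma}

\begin{proof}
Truncation commutes with stalks, so it preserves overconvergence. Let $x\in X$ have rank one, and let $P=\B^1_{\sH(x)}$ be the fibre over $x$ of $p:X\times\B^1\to X$. It is a spectral space of dimension one, so there are exact sequences
\[
0\to H^1(P,F_{n+1})\to\pi_n\Gamma(P,E)\to H^0(P,F_n)\to0.
\]
By $\B^1$-invariance, the middle term is $\pi_nE_x=(F_n)_x$. The map $(F_n)_x\to H^0(P,F_n)$ has a left inverse, given by restriction along the zero section of $p$. Therefore
\[
H^0(P,F_n)=(F_n)_x,\qquad H^1(P,F_n)=0\qquad\text{for all }n.
\]
The same exact sequences for $E'=\tau_{\le n}E$ now show that $E'\to p_*E'$ is an equivalence at every point of rank one. Both sheaves are overconvergent by Lemma \ref{pushforward}, so it is an equivalence at every point.
\end{proof}

\begin{lemma}\label{descent}
Let $E$ be an overconvergent analytic sheaf. Then $\tau_{\le n}E$ is a Nisnevich sheaf. If $E$ is also a $\Q$-linear \'etale sheaf, then $\tau_{\le n}E$ is an \'etale sheaf.
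\end{lemma}

\begin{proof}
Put $E'=\tau_{\le n}E$. Let $X'\to X$ be a cover in the topology in question, with both spaces quasi-compact and quasi-separated. Let $f_\bullet$ be its \v Cech nerve. We must show that
\[
E'|_X\longrightarrow\Tot f_{\bullet*}E'
\]
is an equivalence. The terms are uniformly truncated, so totalization commutes with stalks. By Lemma \ref{pushforward} both sides are overconvergent, and it suffices to consider a point $x$ of rank one.

Since $\sH(x)^\circ$ is henselian, a Nisnevich cover has a point over $x$ with the same completed residue field. By (R1) it has a section near $x$, which settles this case.

In the \'etale case, the fibre of $X'$ over $x$ is given by a finite \'etale $\sH(x)$-algebra. By (R1), the groups $\pi_i$ of the stalks of $E$ define a presheaf on the \'etale site of $\Spec\sH(x)$. It is a sheaf, because $E$ satisfies Galois descent and invariants under finite groups are exact over $\Q$. An \'etale sheaf of $\Q$-vector spaces over a field has no higher cohomology. So its augmented \v Cech complexes are exact, as required.
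\end{proof}

\begin{proof}[Proof of Theorem \ref{connectivity}]
Part (1) is Proposition \ref{overconvergent}.

Let $E$ be a $\B^1$-invariant object in case (A) or (B). By Lemmas \ref{truncation} and \ref{descent}, the analytic truncation $\tau_{\le n}E$ is a $\B^1$-invariant sheaf for the given topology. Being truncated, it is a hypersheaf. The fibre of $E\to\tau_{\le n}E$ has no analytic homotopy sheaves in degrees $\le n$, hence none for the finer topology. So $\tau_{\le n}E$ is also the truncation for the given topology. It follows that the Eilenberg--Mac\,Lane sheaves of the homotopy sheaves of $E$ are $\B^1$-invariant. This proves (2).

Finally, let $E$ be connective and put $E'=\tau_{\le-1}L^{\B^1}E$. By (2), $E'$ is $\B^1$-invariant, so
\[
[L^{\B^1}E,E']=[E,E']=0.
\]
Thus the canonical map $L^{\B^1}E\to E'$ is zero. It is also an isomorphism on homotopy sheaves in negative degrees, so these sheaves vanish.
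\end{proof}

\begin{corollary}
If $\ch k=0$, a $\B^1$-invariant analytic sheaf of spectra satisfies Nisnevich descent if and only if it is overconvergent.
\end{corollary}

\begin{proof}
One implication is Proposition \ref{overconvergent}. The other follows from Lemma \ref{descent}, since $E$ is the limit of the $\tau_{\le n}E$.
\end{proof}

\begin{corollary}
Let $\partial\B^1=\{|t|=1\}$. In cases {\rm(A)} and {\rm(B)}, the functor $E\mapsto E(-\times\partial\B^1)$ on $\B^1$-invariant objects is exact for the homotopy $t$-structure.
\end{corollary}

\begin{proof}
It clearly preserves truncated objects. Let $x$ have rank one. Cover $\P^1_{\sH(x)}$ by two closed discs meeting in $\partial\B^1_{\sH(x)}$. By Lemma \ref{truncation}, the homotopy sheaves of $E$ have no $H^1$ on either disc. They have no $H^2$ on $\P^1_{\sH(x)}$, which has dimension one. By Mayer--Vietoris they have no $H^1$ on $\partial\B^1_{\sH(x)}$. So if $E$ is connective, then $E(-\times\partial\B^1)$ has connective stalks at points of rank one. By Lemma \ref{pushforward} it is connective.
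\end{proof}

\begin{remark}
Lemmas \ref{pushforward}--\ref{descent} hold over every $K$. To obtain Theorem \ref{connectivity} for Nisnevich sheaves of spectra when $\ch k>0$, it would therefore suffice to extend Proposition \ref{overconvergent}(1). We do not know whether that statement remains true.
\end{remark}

\begin{thebibliography}{dJvdP96}

\bibitem[Ayo06]{Ayo06} J. Ayoub, \emph{Un contre-exemple \`a la conjecture de $\A^1$-connexit\'e de F. Morel}, C. R. Math. Acad. Sci. Paris \textbf{342} (2006), 943--948.

\bibitem[Ayo15]{Ayo15} J. Ayoub, \emph{Motifs des vari\'et\'es analytiques rigides}, M\'em. Soc. Math. Fr. \textbf{140--141} (2015).

\bibitem[AGV22]{AGV} J. Ayoub, M. Gallauer and A. Vezzani, \emph{The six-functor formalism for rigid analytic motives}, Forum Math. Sigma \textbf{10} (2022), e61.

\bibitem[BLR95]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{Formal and rigid geometry IV. The reduced fibre theorem}, Invent. Math. \textbf{119} (1995), 361--398.

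\bibitem[CM21]{CM} D. Clausen and A. Mathew, \emph{Hyperdescent and \'etale $K$-theory}, Invent. Math. \textbf{225} (2021), 981--1076.

\bibitem[CHK97]{CHK} J.-L. Colliot-Th\'el\`ene, R. Hoobler and B. Kahn, \emph{The Bloch--Ogus--Gabber theorem}, Fields Inst. Commun. \textbf{16} (1997), 31--94.

\bibitem[dJ96]{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem[dJvdP96]{dJvdP} A. J. de Jong and M. van der Put, \emph{\'Etale cohomology of rigid analytic spaces}, Doc. Math. \textbf{1} (1996), 1--56.

\bibitem[Dru22]{Dru} A. Druzhinin, \emph{Stable connectivity over a base}, Compos. Math. \textbf{158} (2022).

\bibitem[Gab94]{Gab} O. Gabber, \emph{Gersten's conjecture for some complexes of vanishing cycles}, Manuscripta Math. \textbf{85} (1994), 323--343.

\bibitem[Hir64]{Hir} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. \textbf{79} (1964), 109--326.

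\bibitem[Hub96]{Hub} R. Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Aspects of Mathematics E30, Vieweg, 1996.

\bibitem[Kap42]{Kap} I. Kaplansky, \emph{Maximal fields with valuations}, Duke Math. J. \textbf{9} (1942), 303--321.

\bibitem[Mor05]{Mor} F. Morel, \emph{The stable $\A^1$-connectivity theorems}, $K$-Theory \textbf{35} (2005), 1--68.

\bibitem[Sche92]{Sche} C. Scheiderer, \emph{Quasi-augmented simplicial spaces, with an application to cohomological dimension}, J. Pure Appl. Algebra \textbf{81} (1992), 293--311.

\bibitem[SS18]{SS} J. Schmidt and F. Strunk, \emph{Stable $\A^1$-connectivity over Dedekind schemes}, Ann. K-Theory \textbf{3} (2018), 331--367.

\bibitem[Scho24]{Sch} P. Scholze, \emph{Berkovich motives}, arXiv:2412.03382.

\bibitem[Tem10]{Tem} M. Temkin, \emph{Stable modification of relative curves}, J. Algebraic Geom. \textbf{19} (2010), 603--677.

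\end{thebibliography}

\end{document}
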